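\documentclass[epjST]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Tan's contact of the trapped Lieb-Liniger gas: all-order expansions and convergent resummation at arbitrary interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{We determine Tan's contact of one-dimensional bosons in a harmonic trap, at zero temperature and for a large number of particles. We obtain every coefficient of its strong-coupling expansion in closed form, and prove that the series converges when the scaled coupling $\alpha_0$ exceeds $9/2$. We then continue the contact to an explicit domain of complex couplings, and resum the expansion into a series that converges uniformly for all repulsive interactions. No conjecture on the equation of state is needed. Finally, from the known weak-coupling series of the homogeneous gas, we derive that of the trapped gas to all orders. It proceeds in powers of $\alpha_0^{2/3}$, and the edge of the cloud generates logarithms, starting at order $\alpha_0^{7}\ln\alpha_0$.}
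\maketitle

\section{Introduction}

Ultracold bosons in tight waveguides can be tuned from the mean-field regime to the Tonks-Girardeau regime \cite{Weiss,Bloch}. Throughout this crossover their momentum distribution decays as $1/k^4$ \cite{Minguzzi,Olshanii}. The amplitude of this tail, Tan's contact, is fixed by the derivative of the energy with respect to the coupling \cite{Tan,Barth}. For a uniform gas it follows from the Lieb-Liniger solution \cite{LL}, but a harmonic trap breaks integrability.

The trapped gas is usually treated in the local-density approximation (LDA). Olshanii and Dunjko \cite{Olshanii} evaluated the contact numerically and found its two limiting forms. Two strong-coupling corrections were derived in Ref.~\cite{Decamp}. Lang, Vignolo and Minguzzi \cite{LVM} (see also \cite{Thesis}) set up a recursive scheme and reached the fourth order. They covered arbitrary interactions numerically, using a conjectured equation of state \cite{LHM}, and proposed the resummation of their series as an open problem. At weak coupling they stopped at leading order, because the truncated equation of state becomes unphysical in part of the cloud. The first correction to the energy in that regime is contained in the perturbative LDA of Astrakharchik \cite{Astra}.

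Later studies of the trapped contact have addressed small particle numbers \cite{Rizzi} and finite temperatures \cite{Yao,SantAna}. For the homogeneous gas, the weak-coupling series is now available to high order \cite{MR,Rist19}, and the convergence of the strong-coupling series has been analyzed \cite{Rist26}. To our knowledge, the fourth order of Ref.~\cite{LVM} remains the best analytical result in the trap, and the convergence of that expansion has not been established.

In this work we replace the recursion of Ref.~\cite{LVM} by a closed formula valid at every order. We prove that the series converges, with an explicit error bound, and resum it for all interaction strengths. We also obtain the complete weak-coupling expansion. Since the LDA becomes exact at large particle number, these results describe the many-body Hamiltonian itself in that limit.

\section{Local-density approximation and large-$N$ limit of Tan's contact}
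\label{sec:lda}

We take $N$ bosons of mass $m$ in a trap of frequency $\omega_0$, and set $\hbar=m=\omega_0=1$, so that
\begin{equation}
H=\sum_{j=1}^N\Big[-\frac12\frac{\partial^2}{\partial x_j^2}+\frac{x_j^2}{2}\Big]+g\sum_{i<j}\delta(x_i-x_j),\qquad g>0 .
\end{equation}
With the normalization of Ref.~\cite{LVM}, the contact is $C_N=(g^2/\pi)\,\partial E_N/\partial g$, where $E_N$ is the ground-state energy. The scaled coupling is $\alpha_0=g/\sqrt N$. Our aim is to compute
\begin{equation}
\overline C(\alpha_0)=\lim_{N\to\infty}N^{-5/2}C_N \quad\text{at fixed }\alpha_0 .
\label{limit}
\end{equation}

For the homogeneous gas we measure the density $n=1/\gamma$ in units of $g$, the chemical potential in units of $g^2/2$, and the energy density and pressure in units of $g^3/2$. Then
\[
\epsilon(n)=n^3e(\gamma),\qquad \mu=\epsilon'(n),\qquad P(\mu)=\max_{n\ge0}[\mu n-\epsilon(n)],\qquad P'=n,
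\]
where $e(\gamma)$ is the Lieb-Liniger function. In the trap, the local chemical potential is $\nu=\mu-x^2/g^2$. The LDA grand potential is therefore $-g^4J(\mu)/2$, where $J$ is the Abel transform of the pressure,
\begin{equation}
J(\mu)=\int_0^\mu\frac{P(\nu)\,d\nu}{\sqrt{\mu-\nu}},\qquad J'(\mu)=\int_0^\mu\frac{n(\nu)\,d\nu}{\sqrt{\mu-\nu}} .
\label{J}
\end{equation}
This gives $N=g^2J'$ and $E=g^4(\mu J'-J)/2$. Differentiating the grand potential with respect to $g$ at fixed $g^2\mu$, we find
\begin{equation}
\alpha_0^{-2}=J'(\mu),\qquad \overline C=\frac{\alpha_0^5}{\pi}\,(\mu J'-2J).
\label{param}
\end{equation}

Equation (\ref{param}) is exactly the limit (\ref{limit}). To see this, we use the bracketing method of Lieb, Seiringer and Yngvason. By Lemma 4 of Ref.~\cite{LSY}, the Neumann, periodic and Dirichlet energies of $p$ bosons in a box of length $\ell$ are in increasing order, and differ by at most ${\rm const}\times p^{7/3}/\ell^2$. Divided by $\ell$, all three thus approach $\epsilon(p/\ell)$. The convergence is uniform for bounded $p/\ell$, since the Neumann energy increases with $p$.

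Cut the line into cells of width $hg$. In units of $1/g$ their length is $\ell=hg^2$, which diverges with $N$.
\begin{itemize}
\item For a lower bound, impose Neumann conditions and replace $x^2/g^2$ by its minimum $V_i$ in each cell. Cell $i$ contributes at least $-\ell P(\mu-V_i)+o(\ell)$ to the reduced grand potential, and nothing if $V_i\ge\mu$. Unbounded densities cannot lower this value, because the Neumann energy is superadditive in $p$ and $\epsilon(n)/n\to\infty$.
\item For an upper bound, impose Dirichlet conditions, replace the potential by its maximum, and fill the cells according to the LDA profile.
\end{itemize}
Letting $N\to\infty$ and then $h\to0$, both bounds on $E_N/N^2$ tend to the LDA value. Now $E_N$ is concave in $g$, being a minimum of affine functions, and its limit is differentiable. Hence the derivatives converge too, which proves the claim.

\section{Parametric equations and methods}

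It is convenient to use the variables $u=\sqrt2/\alpha_0$ and $\overline\mu=\mu/u^2$. The latter is the chemical potential in units of $N\hbar\omega_0$. Since $J'=u^2/2$ and $d(\mu J'-J)=\mu\,dJ'=\overline\mu\,u^3du$, Eq.~(\ref{param}) becomes
\begin{equation}
\overline C=\frac{2\sqrt2}{\pi u}\Big[4\int_0^1\tau^3\,\overline\mu(\tau u)\,d\tau-\overline\mu(u)\Big].
\label{Cmu}
\end{equation}
It is therefore enough to control $\overline\mu(u)$.

The homogeneous gas is parametrized by the Fermi rapidity $Q$, in units of $g$, through \cite{LL}
\begin{equation}
f(x)-\int_{-1}^1K(x-y)f(y)\,dy=1,\qquad K(x)=\frac1\pi\frac{Q}{1+Q^2x^2}.
\label{Lieb}
\end{equation}
The density is $n=QF(Q)/\pi$, with $F=\frac12\int_{-1}^1f$. We will need the relation
\begin{equation}
\frac{d\mu}{dQ}=\frac{2Q}{\sigma(Q)},\qquad \sigma\equiv\frac Qn\frac{dn}{dQ},
\label{sigma}
\end{equation}
which is the known link between the sound velocity and the Luttinger parameter \cite{Haldane,KBI}.

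We recall its derivation, which holds for any even kernel. Let $f_l(q)$ solve the unscaled equation on $[-Q,Q]$ with source $q^l$. For even $l$, the symmetry of the resolvent gives $\partial_Q\int q^lf_0\,dq=2f_l(Q)f_0(Q)$. Thus $dn/dQ=f_0(Q)^2/\pi$ and $\mu=f_2(Q)/f_0(Q)$. The function $f_2-\mu f_0$ vanishes at $\pm Q$, so its derivatives in $q$ and $Q$ are $2f_1$ and $-f_0\,d\mu/dQ$. Hence $d\mu/dQ=2f_1(Q)/f_0(Q)$. Finally, differentiating the equation for $f_1$ in $q$ and integrating against $f_0$ gives $f_1(Q)f_0(Q)=\pi n$, and Eq.~(\ref{sigma}) follows.

Let $Q$ now denote the Fermi rapidity at the center of the trap. Substituting $\nu=\mu(\tau Q)$ in Eq.~(\ref{J}), we obtain
\begin{equation}
u=Q\sqrt{U(Q)},\qquad \overline\mu=\frac{M(0,Q)}{U(Q)},
\label{uQ}
\end{equation}
where
\begin{align}
M(\tau,Q)&=\frac1{1-\tau^2}\int_\tau^1\frac{2\tau'\,d\tau'}{\sigma(\tau'Q)},\label{M}\\
U(Q)&=\frac4\pi\int_0^1\frac{\tau^2\,d\tau}{\sqrt{1-\tau^2}}\;\frac{F(\tau Q)}{\sigma(\tau Q)\sqrt{M(\tau,Q)}} .\label{U}
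\end{align}
Both $M$ and $U$ are averages with positive weights of total mass one. Bounds on $F$ and $\sigma$ at complex $Q$ therefore carry over to the trapped gas.

\subsection{Strong-coupling expansion to all orders}
\label{sec:strong}

We start from $e(\gamma)=\sum_ja_j\gamma^{-j}$. The $a_j$ follow by iterating Eq.~(\ref{Lieb}), and are tabulated up to $j=20$ in Ref.~\cite{LHM}. We write $[y^j]$ for the coefficient of $y^j$. With $y=\pi n$ and $k=\sqrt\mu$, the equation of state reads
\begin{equation}
k^2=y^2G(y),\qquad G(y)=\sum_{j\ge0}\frac{(j+3)a_j}{\pi^{j+2}}\,y^j,\qquad G(0)=1 .
\end{equation}
Lagrange inversion gives $[k^{j+1}]\,y=[y^j]G^{-(j+1)/2}/(j+1)$. The Abel transform multiplies each power of $k$ by a Beta function. Consequently $u^2=k^2A(k)$, where $A(k)=\sum_jA_jk^j$ and
\begin{equation}
A_j=\frac{2\,\Gamma(\frac{j+3}2)}{\sqrt\pi\,(j+1)\,\Gamma(\frac{j+4}2)}\;[y^j]\,G(y)^{-(j+1)/2}.
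\label{Aj}
\end{equation}
A second inversion gives $[u^j]\,\overline\mu=\frac2{j+2}[k^j]A^{-(j+2)/2}$. Writing $\overline C=\sum_lC_l\alpha_0^{-l}$, Eq.~(\ref{Cmu}) yields
\begin{equation}
C_{j-1}=-\frac{2^{1+j/2}}{\pi}\,\frac{j}{j+4}\,[u^j]\,\overline\mu .
\label{Cj}
\end{equation}

To prove convergence, we bound $F$ and $\sigma$ in the disc $|Q|\le2/5$. We split the kernel as $K=Q/\pi+K_1$, with
\[
K_1(x)=\frac1\pi\sum_{j\ge1}(-1)^jQ^{2j+1}x^{2j}.
\]
The constant part has rank one, and can be summed exactly:
\begin{equation}
\frac1F=1-\frac{2Q}\pi+h(Q),\qquad \frac\sigma F=1+\eta(Q),\qquad \eta=h-Qh' .
\label{split}
\end{equation}
Here $h=1/F_1-1$, and $F_1$ is defined like $F$, with $K_1$ in place of $K$.

Replace each Taylor coefficient of $K_1(x-y)$ by its modulus, and $Q$ by $r$. Half the double integral of the resulting kernel, and its largest integral over $y$, are respectively
\begin{equation}
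S_1=\frac1\pi\Big[2\,{\rm artanh}\,2r-2r+\frac{\ln(1-4r^2)}{2r}\Big],\qquad S_2=\frac{{\rm artanh}\,2r-2r}{\pi}.
\end{equation}
For every power of $r$, the largest integral is attained at $x=\pm1$. The Neumann series of $F_1-1$ is thus majorized, coefficient by coefficient, by $S_1/(1-S_2)$. It follows that $h$ is majorized by $S=S_1/(1-S_1-S_2)$, and $\eta$ by $rS'-S$.

At $r=2/5$ one has $S_1\simeq0.0382$, $S_2\simeq0.0951$, $rS_1'\simeq0.1519$ and $rS_2'\simeq0.4527$. Hence $|h|<0.045$, $|\eta|<0.17$ and $|1/F-1|<0.3$ in the disc. Equation (\ref{split}) then gives
\begin{equation}
\Big|\frac F\sigma\Big|>\frac1{1.17},\quad\Big|\arg\frac F\sigma\Big|<0.171,\quad\Big|\frac1\sigma\Big|<1.57,\quad\Big|\arg\frac1\sigma\Big|<0.476 .
\end{equation}
The last two conditions define a convex set, so they also hold for $M$. Therefore $U$ is analytic in the disc, and
\begin{equation}
{\rm Re}\,U>\frac{\cos0.409}{1.17\sqrt{1.57}}>0.625 .
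\end{equation}
The function $u(Q)$ has a single zero in the disc, and $|u|>0.316$ on its boundary. By Rouch\'e's theorem, it takes every value with $|u|<0.316$ exactly once. The inverse is analytic, and is the physical solution for $u>0$. We conclude that
\begin{equation}
\overline\mu(u)\ \text{is analytic and}\ |\overline\mu|<2.52\quad\text{for }|u|<0.316 .
\label{disc}
\end{equation}

The argument extends to a balanced $\kappa$-component Fermi gas in the LDA. Eliminating the spin rapidities from Sutherland's equations \cite{Sutherland} replaces the Fourier transform $e^{-z}$ of the kernel by $(e^{-z}-e^{-\kappa z})/(1-e^{-\kappa z})$. This multiplies the term $Q^{2j+1}x^{2j}$ of $K$ by $Z_{2j+1}$, where
\begin{equation}
Z_s=\sum_{i\ge0}\big[(i\kappa+1)^{-s}-(i\kappa+\kappa)^{-s}\big]\in[0,1].
\end{equation}
All the majorants remain valid, so Eq.~(\ref{disc}) holds for every $\kappa$.

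\subsection{Tan's contact at arbitrary interactions by analytic continuation}
\label{sec:sector}

To reach all couplings, we continue $\overline\mu$ to a sector around the positive axis. Let $0\le\arg Q\le\pi/4$; the lower half of the sector follows by conjugation. Extend $f$ by zero outside $[-1,1]$. The operator $1-K$ is the restriction to this interval of the Fourier multiplier $1-e^{-z}$, where $z=|\xi|/Q$ and $\xi$ is the Fourier variable.

Write $z=x-iy$, with $0\le y\le x$. If $y\le\pi$, then $0\le\sin y\le e^x-\cos y$. If $y>\pi$, then $|e^{-z}|<e^{-\pi}$. In both cases
\begin{equation}
-\pi/4\le\arg(1-e^{-z})\le0.044 .
\label{cone}
\end{equation}
Thus $1-K$ is injective. Since $K$ is compact, $1-K$ is invertible and $F$ is analytic.

Integrating Eq.~(\ref{Lieb}) against $f^*$ gives $2F^*=\int(1-e^{-z})|\hat f|^2\,d\xi/2\pi$. The cone (\ref{cone}) has half-opening less than $0.415$, and $\cos0.415>0.915$. Hence
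\begin{equation}
-0.044\le\arg F\le\frac\pi4,\qquad 2|F|\ge0.915\int|1-e^{-z}|\,|\hat f|^2\,\frac{d\xi}{2\pi}.
\label{Fbound}
\end{equation}
The last integral is at least $\frac12\|(1-K)f\|^2=1$, because $|1-e^{-z}|\le2$. So $|F|$ is bounded away from zero.

Next, $f$ is even and $K$ is symmetric, so that
\[
2F=\int(1-e^{-z})\hat f^{\,2}\,\frac{d\xi}{2\pi},\qquad 2QF'=\int ze^{-z}\hat f^{\,2}\,\frac{d\xi}{2\pi}.
\]
Combining these with $\sigma=1+QF'/F$ and Eq.~(\ref{Fbound}), we find
\begin{equation}
\Big|\sigma-\frac32\Big|\le\frac{\sup|\phi(z)|}{0.915},\qquad \phi(z)=\frac z{e^z-1}-\frac12 .
\label{sigbound}
\end{equation}

We now show that $|\phi|<0.7$ for $|\arg z|\le\pi/4$. By the maximum principle it suffices to take $z=x(1+i)$, for which
\begin{equation}
|\phi|^2=\frac14+\frac{xe^{-x}\psi(x)}{|1-e^{-z}|^2},\qquad\psi(x)=(2x+1)e^{-x}-\cos x-\sin x .
\end{equation}
There are three ranges of $x$.
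\begin{itemize}
\item On $[0,\pi/2]$, the function $-e^x\psi$ starts at zero, increases, then decreases to a positive value. Thus $\psi\le0$.
\item On $[\pi/2,3\pi/4]$, $\psi$ is convex and lies below $x-3/2$ at both ends. Thus $\psi\le x-3/2$.
\item For $t=x-3\pi/4\ge0$, we have $\psi\le0.55+\sqrt2\sin t\le0.77+t$. Again $\psi\le x-3/2$.
\end{itemize}
For $x\ge\pi/2$, moreover, $|1-e^{-z}|^2>0.98$ and $x(x-3/2)e^{-x}\le\frac92e^{-3}<0.225$. Hence $|\phi|^2<0.48$, as claimed.

Equation (\ref{sigbound}) now confines $\sigma$ to a disc of center $3/2$ and radius $0.766$, in which $|\arg\sigma|<0.54$. The image of this disc under inversion is again a disc, and it contains $M$. The argument of the integrand of Eq.~(\ref{U}) therefore lies between
\[
-0.044-\tfrac32\times0.54=-0.854\qquad\text{and}\qquad\tfrac\pi4+\tfrac32\times0.54<1.6 .
\]
This cone has an opening less than $\pi$, and the modulus of the integrand is bounded below. So $U$ is analytic, lies in the same cone, and is bounded away from zero.

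Consider $\ln u=\ln Q+\frac12\ln U$ on the strip $|{\rm Im}\ln Q|\le\pi/4$. Its imaginary part exceeds $\pi/4-0.427>0.35$ on the upper edge, and is below $-0.35$ on the lower edge. Its real part tends uniformly to $\pm\infty$ at the two ends. By the argument principle, each $u$ with $|\arg u|<0.35$ is attained exactly once. Thus $\overline\mu=M/U$ is analytic and bounded in this sector. It coincides with the function (\ref{disc}) for small $u>0$, hence on the whole overlap.

The union of the disc and the sector is star-shaped, so Eq.~(\ref{Cmu}) continues to it. We have proved that
\begin{equation}
\overline C\ \text{is analytic in}\ \mathcal D=\{|u|<0.316\}\cup\{|\arg u|<0.35\},
\label{domain}
\end{equation}
with $\overline C=O(1/|u|)$ at infinity.

We resum the series with a change of variable of the type used by Seznec and Zinn-Justin \cite{Seznec},
\begin{equation}
\alpha_0=\frac{9\,(1-w)^{1/5}}{w},
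\label{map}
\end{equation}
which maps $0<w<1$ one-to-one onto all repulsive couplings. Let $|w|\le1$, $w\neq1$. If $|1-w|\ge1/32$, then $|u|\le2\sqrt2/9<0.316$. Otherwise, $|\arg u|\le\pi/10+\arcsin(1/32)<0.35$. In both cases $u\in\mathcal D$.

As these inequalities are strict, $\overline C$ is analytic in a region $|w|<1+\delta$, $|\arg(1-w)|<\pi/2+\delta$, for some $\delta>0$. In that region it is $O(|1-w|^{1/5})$. The transfer theorem of Flajolet and Odlyzko \cite{FO} states that a function analytic in such a region and bounded by $O(|1-w|^s)$ has Taylor coefficients $O(j^{-1-s})$. Therefore
\begin{equation}
d_j\equiv[w^j]\,\overline C=O(j^{-6/5}).
\label{dj}
\end{equation}

\subsection{Weak-coupling expansion to all orders}
\label{sec:weak}

Here, and only here, we take as input the asymptotic series
\[
e(\gamma)\sim\sum_{j\ge0}b_j\pi^{-j}\gamma^{1+j/2},
\]
derived by matched asymptotics in Ref.~\cite{MR} and found independently from high-precision numerics in Ref.~\cite{Rist19}. With $\zeta_s=\zeta(s)$, its first coefficients are \cite{MR,Rist19,Rist26}
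\begin{gather*}
b_0=1,\qquad b_1=-\tfrac43,\qquad b_2=\tfrac{\pi^2}6-1,\qquad b_3=3b_4=\tfrac{3\zeta_3-4}8,\\
b_5=\tfrac{60\zeta_3-45\zeta_5-32}{1024},\qquad b_6=\tfrac{3(4\zeta_3+6\zeta_3^2-15\zeta_5)}{2048},\\
b_7=\tfrac{1024-4368\zeta_3+6048\zeta_3^2+2520\zeta_5-8505\zeta_7}{786432},\qquad
b_8=\tfrac{9(120\zeta_3\zeta_5-16\zeta_3+120\zeta_5-273\zeta_7)}{131072}.
\end{gather*}
Since $\epsilon(n)$ is convex, its derivative is bounded by difference quotients, and the series can be differentiated term by term.

Setting $Y=\sqrt{2/\mu}$ and $y=\sqrt\gamma$, we get $Y=y/\sqrt{D(y)}$ with $D=\sum_j(1-j/4)\,b_j(y/\pi)^j$. Lagrange inversion and $P'=n$ give
\begin{equation}
P\sim\sum_{j\ge0}p_jY^{j-4},\qquad p_j=\frac{8\,[y^j]D^{(j-2)/2}}{(j-2)(j-4)}\quad(j\ne2,4).
\end{equation}
The two remaining coefficients follow by substitution in $P=\mu n-\epsilon$. One finds $p_0=1$, $p_1=4/(3\pi)$, and
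\begin{gather}
p_2=\frac2{\pi^2}-\frac16,\qquad p_3=\frac{16-3\zeta_3}{8\pi^3}-\frac1{6\pi},\qquad p_4=\frac1{144}-\frac1{6\pi^2}+\frac{64-15\zeta_3}{48\pi^4},\nonumber\\
p_6=\frac{b_3^2+8b_5-16b_6}{16\pi^6}=0,\\
p_8=\frac{48b_7-32b_8-8b_5-4b_3b_5-b_3^2}{32\pi^8}
=\frac{1323\zeta_7+2520\zeta_5-2640\zeta_3+2304\zeta_3^2-3240\zeta_3\zeta_5}{2^{19}\pi^8}.\nonumber
\end{gather}
The last numerator is approximately $64.3$, so $p_8\ne0$.

This series cannot simply be inserted in Eq.~(\ref{J}). It fails at the edge of the cloud, where $\nu\to0$ and the gas is strongly interacting. This is the difficulty met in Ref.~\cite{LVM}.

Instead, we keep the exact pressure and subtract the terms of its series only for $\nu>1$, a standard method for fractional integrals \cite{Wong}. The subtracted terms integrate to incomplete Beta functions. The remainder decays as an arbitrarily high power of $\nu$, so the kernel $(\mu-\nu)^{-1/2}$ multiplying it can be expanded in $\nu/\mu$ to any given order. This yields
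\begin{equation}
J\sim\sqrt2\sum_{j=0}^5p_j\,{\rm B}\Big(\frac12,3-\frac j2\Big)Y^{j-5}+\sum_{l\ge0}\binom{2l}{l}\frac{m_l+2^{l+1}p_{2l+6}\ln\mu}{4^l\,\mu^{l+1/2}} .
\label{Jweak}
\end{equation}
The odd terms $j\ge7$ are absent because their Beta function vanishes. The constant $m_l$ is the finite part of $\int_0^\infty\nu^lP\,d\nu$, shifted by a multiple of $p_{2l+6}$. It depends on the whole equation of state, and represents the contribution of the edge.

The same argument applied to $n(\nu)$ shows that Eq.~(\ref{Jweak}) can be differentiated. Therefore
\begin{align}
\alpha_0^{-2}&=\frac{4\sqrt2}{3Y^3}\Big[1+\frac38Y+\frac34p_2Y^2+\frac{3\pi}{16}p_3Y^3+\frac38p_4Y^4+\dots\Big],\label{w1}\\
\mu J'-2J&=\frac{8\sqrt2}{15Y^5}\Big[1-\frac54p_2Y^2-\frac{15\pi}{16}p_3Y^3-\frac{45}8p_4Y^4+\dots\Big].\label{w2}
\end{align}
Because $p_6=0$, the first logarithms in the two brackets are $\frac9{16}p_8Y^8\ln Y$ and $\frac{105}{16}p_8Y^8\ln Y$. Eliminating $Y$ order by order and using Eq.~(\ref{param}) gives the contact.

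\section{Results for the contact}

The method of Sec.~\ref{sec:strong} gives all the strong-coupling coefficients:
\begin{equation}
\overline C=\sum_{l\ge0}\frac{C_l}{\alpha_0^l},\qquad
C_l=-\frac{2^{(l+5)/2}\,(l+1)}{\pi(l+3)(l+5)}\;[k^{l+1}]\,A(k)^{-(l+3)/2},
\label{main}
\end{equation}
with $A$ given by Eq.~(\ref{Aj}). Each coefficient is a finite sum, since
\[
[k^j]A^{-s}=\sum_{r_1+2r_2+\dots=j}(-1)^r(s)_r\prod_i\frac{A_i^{r_i}}{r_i!},\qquad r=\sum_ir_i,
\]
where $(s)_r$ is the rising factorial. Cauchy's inequality, applied to Eqs.~(\ref{Cj}) and (\ref{disc}), gives $|C_l|\le8\,(9/2)^l$. The series therefore converges to the exact limit (\ref{limit}) for $\alpha_0>9/2$, with
\begin{equation}
\Big|\overline C-\sum_{l<L}\frac{C_l}{\alpha_0^l}\Big|\le\frac{8}{1-9/(2\alpha_0)}\Big(\frac9{2\alpha_0}\Big)^L .
\label{error}
\end{equation}
This includes the range $\alpha_0\gtrsim6$ in which the fourth order was found to be accurate in Ref.~\cite{LVM}.

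As an illustration, we use \cite{LHM}
\[
\frac{e(\gamma)}{\gamma^2}=\frac{\pi^2t^2}3+\frac{32\pi^4t^5}{45}-\frac{32\pi^6t^7}{35}+\frac{368\pi^6t^8}{135}+O(t^9),\qquad t=\frac1{\gamma+2},
\]
which gives
\begin{gather*}
A_1=\frac{64}{9\pi^2},\quad A_2=\frac{35}{6\pi^2},\quad A_3=\frac{4096}{81\pi^4}-\frac{1024}{225\pi^2},\quad A_4=\frac{5005}{108\pi^4}-\frac{28}{3\pi^2},\\
A_5=\frac{524288}{1215\pi^6}-\frac{131072}{945\pi^4}+\frac{8192}{1225\pi^2},\quad
A_6=\frac{1616615}{3888\pi^6}-\frac{5005}{27\pi^4}+\frac{2519}{120\pi^2}.
\end{gather*}
Equation (\ref{main}) then reproduces exactly the coefficients $C_0,\dots,C_4$ of Ref.~\cite{LVM}. The next one is
\begin{align}
C_5={}&-\frac{7696581394432}{295245\,\pi^{13}}+\frac{77040975872}{19683\,\pi^{11}}+\frac{22720520192}{54675\,\pi^9}\nonumber\\
&-\frac{2696107637}{42525\,\pi^7}-\frac{1609048592}{826875\,\pi^5}+\frac{5038}{25\,\pi^3}\simeq-2.584 .
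\end{align}
Equations (\ref{main}) and (\ref{error}) also give the LDA contact of a balanced $\kappa$-component Fermi gas, when its own $a_j$ are used. This extends the second-order result of Ref.~\cite{Decamp} to all orders.

For bosons at arbitrary interactions, substituting Eq.~(\ref{map}) in Eq.~(\ref{main}) gives
\begin{equation}
\overline C(\alpha_0)=\sum_{j\ge0}d_jw^j,\qquad d_j=\sum_{l=0}^j\frac{C_l}{9^l}\,\frac{(l/5)_{j-l}}{(j-l)!}.
\label{resum}
\end{equation}
By Sec.~\ref{sec:sector}, this identity holds for \emph{every} $\alpha_0>0$. Equation (\ref{dj}) bounds the error after $L$ terms by ${\rm const}\times w^LL^{-1/5}$, with a constant independent of $\alpha_0$. The convergence is thus geometric at each coupling and uniform over all couplings. This is the resummation sought in Ref.~\cite{LVM}. It becomes slow at small $\alpha_0$, where $w$ is close to one and the next expansion is more practical.

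At weak coupling the natural variable is $\chi=(32/9)^{1/6}\alpha_0^{2/3}$, the square root of the mean-field value of $\gamma$ at the trap center. Section \ref{sec:weak} gives
\begin{equation}
\overline C\sim\frac1{5\pi}\Big(\frac32\Big)^{2/3}\alpha_0^{5/3}\,\sum_{j\ge0}W_j\,\chi^j,
\label{weak}
\end{equation}
where $W_j$ is a polynomial in $\ln\chi$ of degree at most $j/8$. The first coefficients are
\begin{gather}
W_0=1,\qquad W_1=-\frac58,\qquad W_2=\frac{125}{192}-\frac5{\pi^2},\qquad W_3=\frac{15\zeta_3}{32\pi^2}-\frac{25}{384},\nonumber\\
W_4=\frac{175}{12288}-\frac{75\zeta_3}{512\pi^2}+\frac{375\zeta_3-400}{192\pi^4}.
\end{gather}
Numerically, $W_2\simeq0.144$, $W_3\simeq-0.0080$ and $W_4\simeq-0.00088$. The leading term is that of Refs.~\cite{Olshanii,LVM}, and $W_1$ is the Bogoliubov correction, which also follows from Ref.~\cite{Astra}.

Up to $W_5$, the coefficients depend only on the homogeneous weak-coupling series. From $W_6$ on they also involve the edge constants $m_l$. The first logarithm appears in
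\begin{equation}
W_8=\frac{45}8\,p_8\ln\chi+{\rm const}.
\end{equation}
The trapped contact therefore contains a nonzero term $\alpha_0^7\ln\alpha_0$, although the homogeneous series has no logarithm.

\section{Conclusions and outlook}

We have obtained the strong-coupling expansion of Tan's contact of a trapped one-dimensional Bose gas in closed form at every order. We have proved that it converges for $\alpha_0>9/2$, and resummed it into a series that converges for all repulsive interactions. These results follow from the Lieb-Liniger equation and are exact as $N\to\infty$ at fixed $\alpha_0$. Given the published homogeneous series, we have also derived the weak-coupling expansion to all orders, including the contribution of the edge of the cloud.

We do not claim that the threshold $9/2$ or the domain $\mathcal D$ is optimal. Locating the singularities in the complex $\alpha_0$ plane would give the exact radius of convergence and allow a faster resummation. It would also be of interest to extend the continuation of Sec.~\ref{sec:sector} to multicomponent gases and to finite temperature.

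\begin{thebibliography}{99}
\bibitem{Weiss} T. Kinoshita, T. Wenger, D.S. Weiss, Science \textbf{305}, 1125 (2004)
\bibitem{Bloch} B. Paredes et al., Nature \textbf{429}, 277 (2004)
\bibitem{Minguzzi} A. Minguzzi, P. Vignolo, M.P. Tosi, Phys. Lett. A \textbf{294}, 222 (2002)
\bibitem{Olshanii} M. Olshanii, V. Dunjko, Phys. Rev. Lett. \textbf{91}, 090401 (2003)
\bibitem{Tan} S. Tan, Ann. Phys. \textbf{323}, 2971 (2008)
\bibitem{Barth} M. Barth, W. Zwerger, Ann. Phys. \textbf{326}, 2544 (2011)
\bibitem{LL} E.H. Lieb, W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963)
\bibitem{Decamp} J. Decamp, J. J\"unemann, M. Albert, M. Rizzi, A. Minguzzi, P. Vignolo, Phys. Rev. A \textbf{94}, 053614 (2016)
\bibitem{LVM} G. Lang, P. Vignolo, A. Minguzzi, Eur. Phys. J. Special Topics \textbf{226}, 1583 (2017), arXiv:1610.07773
\bibitem{Thesis} G. Lang, \textit{Correlations in Low-Dimensional Quantum Gases} (Springer, 2018), arXiv:1712.05424
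\bibitem{LHM} G. Lang, F. Hekking, A. Minguzzi, SciPost Phys. \textbf{3}, 003 (2017)
\bibitem{Astra} G.E. Astrakharchik, Phys. Rev. A \textbf{72}, 063620 (2005)
\bibitem{Rizzi} M. Rizzi, C. Miniatura, A. Minguzzi, P. Vignolo, Phys. Rev. A \textbf{98}, 043607 (2018)
\bibitem{Yao} H. Yao, D. Cl\'ement, A. Minguzzi, P. Vignolo, L. Sanchez-Palencia, Phys. Rev. Lett. \textbf{121}, 220402 (2018)
\bibitem{SantAna} F.T. Sant'Ana, arXiv:2605.15994
\bibitem{MR} M. Mari\~no, T. Reis, J. Stat. Phys. \textbf{177}, 1148 (2019)
\bibitem{Rist19} Z. Ristivojevic, Phys. Rev. B \textbf{100}, 081110 (2019)
\bibitem{Rist26} Z. Ristivojevic, \textit{The Lieb-Liniger model}, arXiv:2604.24784
\bibitem{LSY} E.H. Lieb, R. Seiringer, J. Yngvason, Commun. Math. Phys. \textbf{244}, 347 (2004), arXiv:math-ph/0305025
\bibitem{Haldane} F.D.M. Haldane, Phys. Rev. Lett. \textbf{47}, 1840 (1981)
\bibitem{KBI} V.E. Korepin, N.M. Bogoliubov, A.G. Izergin, \textit{Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993)
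\bibitem{Sutherland} B. Sutherland, Phys. Rev. Lett. \textbf{20}, 98 (1968)
\bibitem{Seznec} R. Seznec, J. Zinn-Justin, J. Math. Phys. \textbf{20}, 1398 (1979)
\bibitem{FO} P. Flajolet, A. Odlyzko, SIAM J. Discrete Math. \textbf{3}, 216 (1990)
\bibitem{Wong} R. Wong, \textit{Asymptotic Approximations of Integrals} (Academic Press, 1989)
\end{thebibliography}
\end{document}
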